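\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\amt}{\mathsf{AMT}}
\newcommand{\sads}{\mathsf{SADS}}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\halts}{{\downarrow}}
\newcommand{\diverges}{{\uparrow}}
\newcommand{\tuple}[1]{\langle #1 \rangle}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Taming the Erd\H{o}s-Moser theorem]{Taming the Erd\H{o}s-Moser theorem\\ in reverse mathematics}
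\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Erd\H{o}s-Moser theorem ($\emo$), the cohesiveness principle ($\coh$) and weak K\"onig's
lemma ($\wkl$) do not jointly imply the atomic model theorem. Patey proved this by an iterated
forcing in which all the levels of an $\omega$-model are approximated at the same time. In this
paper, we give a short proof which adds one solution at a time. Call a set tame if every partial
function it computes is bounded by a function primitive recursive in the universal partial
computable function, extended by zero. We show that the usual constructions for $\wkl$, $\coh$
and $\emo$ preserve tameness. One $\Delta^0_2$ function dominates everything computed by a tame
set, and the separation follows.
\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics compares theorems by asking which of them imply which others over the weak
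base theory $\rca$. The $\omega$-models of $\rca$ are the Turing ideals, and the standard way to
refute an implication is to build such an ideal one set at a time, while preserving some weakness
property. Many separations between consequences of Ramsey's theorem for pairs ($\rt^2_2$) are
obtained in this way. This article concerns a separation whose proof, due to
Patey~\cite{Patey}, does not follow this pattern. We exhibit a weakness property for which it
does. The principles involved are weak K\"onig's lemma ($\wkl$), which provides a path through
each infinite binary tree, and the three statements below.

\subsection{Cohesiveness}

\begin{definition}[Cohesiveness]
Let $\vec S = S_0, S_1, \dots$ be a sequence of sets. An infinite set $G$ is
\emph{$\vec S$-cohesive} if, for each $e$, one of $G \cap S_e$ and $G \setminus S_e$ is finite.
$\coh$ asserts that each sequence of sets admits a cohesive set.
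\end{definition}

Cholak, Jockusch and Slaman~\cite{CJS} used $\coh$ to reduce $\rt^2_2$ to its stable version. By
a theorem of Jockusch and Stephan~\cite{JockuschStephan}, some computable instance of $\coh$ has
no low solution.

\subsection{The Erd\H{o}s-Moser theorem}

\begin{definition}[Erd\H{o}s-Moser theorem]
A \emph{tournament} $R$ is an orientation of a complete graph. A set of vertices is
\emph{$R$-transitive} if $R$ linearly orders it. $\emo$ asserts that each infinite tournament $R$
admits an infinite $R$-transitive set.
\end{definition}

The study of $\emo$ in reverse mathematics starts with Bovykin and Weiermann~\cite{BW}. Lerman,
Solomon and Towsner~\cite{LST} showed that it does not imply the stable ascending descending
sequence principle ($\sads$), and Wang~\cite{Wang} extended this to
$\coh \wedge \emo \wedge \wkl$.

\subsection{Domination and the atomic model theorem}

\begin{definition}[Atomic model theorem]
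An \emph{atom} of a complete theory is a formula generating a complete type. The theory is
\emph{atomic} if each formula consistent with it follows from an atom, and a model is
\emph{atomic} if each of its tuples satisfies an atom. $\amt$ asserts that each complete atomic
theory admits an atomic model.
\end{definition}

Hirschfeldt, Shore and Slaman~\cite{HSS} derived $\amt$ from $\sads$ and asked whether it follows
from $\coh$. Patey~\cite{Patey} answered negatively, with an $\omega$-model of
$\coh \wedge \emo \wedge \wkl$ whose functions are all dominated by one $\Delta^0_2$ function. We
reprove his theorem, and dominate the partial functions as well.

\begin{theorem}[Main theorem]\label{thm:main}
There are an $\omega$-model $\Mcal$ of $\rca + \coh + \emo + \wkl$ and a $\Delta^0_2$ function
dominating every partial function computable from a set in $\Mcal$. This model does not satisfy
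$\amt$. In particular, $\rca + \coh + \emo + \wkl \nvdash \amt$.
\end{theorem}

The difficulty lies in the iteration. Given a $Z$-computable instance, the one-step argument
of~\cite{Patey} produces a solution $G$ and a $Z'$-computable function dominating the
$Z \oplus G$-computable functions. The solutions cannot all be low, so after the first step this
no longer yields a $\Delta^0_2$ function. Patey therefore runs all the steps in a single
$\emptyset'$-effective construction, in which each instance is known only through finite
approximations of the earlier solutions. This requires $\Pi^0_1$ classes of covers, a formalism of
modules, trees of conditions, and a well-foundedness argument to show that each stage ends. We know
of no other earlier proof.

We use none of this machinery. We fix in advance a uniformly $\Delta^0_2$ family $\Fcal$ of
functions closed under primitive recursion, and preserve the property that every \emph{partial}
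$Z$-computable function has a bound in $\Fcal$. In the usual forcing for $\emo$ and $\coh$, the
next condition belongs to one of two finite lists, each obtained from the current condition by a
computation which may diverge. Our property bounds these lists whenever they exist. Primitive
recursion then bounds the whole sequence of conditions, and with it the computations of the
solution. Which entry of which list is the right one does not matter, so the construction need not
be effective at all.

What is new here is this property and its preservation by $\emo$ and $\coh$. The forcing itself is
known. It is the first-jump control of~\cite{CJS}, with the combinatorics of tournaments
of~\cite{LST} and \cite[Section~3.1]{Patey}, where the possible use of the low basis theorem in a
single step is also noted. The idea of dominating all candidate values instead of finding the true
one is Patey's. Our coding of reservoirs goes back to Scott~\cite{Scott}; Ikari and
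Yokoyama~\cite{IY} use the same coding to carry out such forcings by primitive recursion in an
oracle. Bounds on the partial functions of an oracle have been studied under the names of
$\omega$-c.e.-jump domination~\cite{FHMNN} and pdominance~\cite{CHST}.

Section~\ref{sect:tame} defines the property, Sections~\ref{sect:wkl} and~\ref{sect:em} show that
it is preserved, and Section~\ref{sect:sep} deduces the main theorem. The proofs rely only on
textbook facts.

\subsection{Definitions and notation}

\emph{Strings, sets}.
We write $\sigma \preceq \tau$ and $\sigma \prec X$ for the initial segment relations, and $A < B$
if all elements of $A$ are below all elements of $B$. Strings are identified with their codes, a
finite set $D$ is coded by $\sum_{x \in D} 2^x$, and $\tuple{i,e}$ is the Cantor pairing function,
so that $\tuple{i,e} \geq i$.

\emph{Computations}.
Let $J^X(e) = \Phi^X_e(e)$. For a binary string $\sigma$, we write $J^{Z \oplus \sigma}(e)\halts$
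if the computation halts without querying $\sigma$ outside its domain, and
$J^{Z \oplus \sigma}_s(e)\halts$ if moreover its running time and its value are at most $s$. When
a finite set $F$ is used as an oracle, it stands for its characteristic string of length
$\max F + 1$, or for the empty string if $F = \emptyset$.

\emph{Bounds}.
A total function $g$ \emph{bounds} a partial function $\psi$ if $\psi(\vec x) \leq g(\vec x)$ for
all $\vec x$ in the domain of $\psi$. It \emph{dominates} $\psi$ if this holds with finitely many
exceptions.

\section{The domination property}\label{sect:tame}

Let $b(e) = J^{\emptyset}(e)$ if this computation halts, and $b(e) = 0$ otherwise. Let $\Fcal$ be
the family of functions primitive recursive in $b$, that is, obtained from $b$ and the primitive
recursive functions by composition and primitive recursion. If $g \in \Fcal$, then
$\vec x \mapsto \max_{\vec y \leq \vec x} g(\vec y)$ is in $\Fcal$. We therefore always choose
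bounds in $\Fcal$ to be nondecreasing in each variable.

\begin{definition}[Tame set]
A set $Z$ is \emph{tame} if every partial $Z$-computable function, of any number of variables, is
bounded by a member of $\Fcal$.
\end{definition}

Clearly, any set computable from a tame set is tame.

\begin{lemma}\label{lem:jump}
If $J^Z$ is bounded by a member of $\Fcal$, then $Z$ is tame. In particular, $\emptyset$ is tame.
\end{lemma}
\begin{proof}
By the $s$-$m$-$n$ theorem, each partial $Z$-computable function has the form $J^Z \circ p$ with
$p$ primitive recursive. If $g \in \Fcal$ bounds $J^Z$, then $g \circ p \in \Fcal$ bounds
$J^Z \circ p$. For $Z = \emptyset$, take $g = b$.
\end{proof}

\begin{lemma}\label{lem:dom}
There is a $\Delta^0_2$ function $f$ dominating every unary partial function computable from a
tame set.
\end{lemma}
\begin{proof}
Since $b \leq_T \emptyset'$, listing the primitive recursive definitions gives a uniformly
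$\emptyset'$-computable enumeration $g_0, g_1, \dots$ of the unary members of $\Fcal$. Let
$f(x) = \max_{k \leq x} g_k(x)$.
\end{proof}

\section{The weakness of $\wkl$}\label{sect:wkl}

For $\wkl$, it is enough to read a bound off the proof of the low basis theorem of Jockusch and
Soare~\cite{JockuschSoare}. Closely related bounds appear in~\cite{CHST,FHMNN}.

\begin{theorem}\label{thm:wkl}
If $Z$ is tame, then every infinite $Z$-computable binary tree $T$ has a path $G$ such that
$Z \oplus G$ is tame.
\end{theorem}
\begin{proof}
For each finite set $D$, consider the tree
\[
T_D = \{ \sigma \in T : (\forall e \in D)\ J^{Z \oplus \sigma}_{|\sigma|}(e)\diverges \}.
\]
Let $\psi(D)$ be the least $s$, if any, such that $T_D$ has no node of length $s$. The function
$\psi$ is partial $Z$-computable, so it has a bound $g \in \Fcal$.

Let $D_0 = \emptyset$. Let $D_{e+1} = D_e \cup \{e\}$ if $T_{D_e \cup \{e\}}$ is infinite, and
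$D_{e+1} = D_e$ otherwise. The trees $T_{D_e}$ are infinite and decreasing, so they have a common
path $G$. Suppose that $J^{Z \oplus G}(e)\halts$. Then $e \notin D_{e+1}$, so
$s = \psi(D_e \cup \{e\})$ is defined. The string $G \uh s$ is in $T_{D_e}$ and not in
$T_{D_e \cup \{e\}}$, hence $J_s^{Z \oplus (G \uh s)}(e)\halts$. As the code of $D_e \cup \{e\}$
is less than $2^{e+1}$, we obtain
\[
J^{Z \oplus G}(e) \leq s \leq g(2^{e+1}).
\]
By Lemma~\ref{lem:jump}, $Z \oplus G$ is tame.
\end{proof}

\section{The weakness of $\emo$ and $\coh$}\label{sect:em}

One construction handles both principles.

\begin{theorem}\label{thm:em}
Let $Z$ be tame, let $R$ be a $Z$-computable tournament on $\omega$, and let $\vec S$ be a
uniformly $Z$-computable sequence of sets. There is an infinite, $R$-transitive, $\vec S$-cohesive
set $G$ such that $Z \oplus G$ is tame.
\end{theorem}

Fix $Z$, $R$ and $\vec S$ throughout this section. We say \emph{transitive} for $R$-transitive,
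and write $A \to B$ if $R(x,y)$ holds for all $x \in A$ and $y \in B$.

\subsection{Coding the reservoirs}

In order to bound conditions, we need them to be integers. Given a set $P = \bigoplus_i P_i$, call
$i$ a \emph{code} of the column $P_i$.

\begin{lemma}\label{lem:code}
There is a set $P$ such that $Z \oplus P$ is tame, $P_0 = \omega$, and the following hold.
\begin{itemize}
\item[(a)] From a code of $X$ and an index of a $\Pi^{0,Z \oplus X}_1$ class
$\Ccal \subseteq 2^\omega$, one can compute a code of a set which belongs to $\Ccal$ if
$\Ccal \neq \emptyset$.
\item[(b)] From a code of $X$ and an index for computing a set $Y$ from $Z \oplus X$, one can
compute a code of $Y$.
\end{itemize}
\end{lemma}
\begin{proof}
Write the $e$th $\Pi^{0,Y}_1$ class as the set of paths of a binary tree $U^Y_e$, computable
uniformly in $e$ and $Y$. Consider the sets $P$ such that $P_0 = \omega$ and, for all $i$, $e$
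and $n$,
\[
\text{if } U_e^{Z \oplus P_i} \text{ has a node of length } n, \text{ then }
P_{\tuple{i,e}+1} \uh n \in U_e^{Z \oplus P_i}.
\]
They form a $\Pi^{0,Z}_1$ class. It is non-empty, because the columns can be chosen in order: let
$P_{\tuple{i,e}+1}$ be a path of $U_e^{Z \oplus P_i}$ if this tree is infinite, and otherwise let
it extend a longest node, if there is one. By Theorem~\ref{thm:wkl}, the class has a member $P$
with $Z \oplus P$ tame. The map $(i,e) \mapsto \tuple{i,e}+1$ witnesses (a), and (b) is the case
$\Ccal = \{Y\}$.
\end{proof}

We fix such a set $P$.

\subsection{The forcing notion}

A \emph{condition} is an integer $\tuple{F,i}$, where $F$ is a finite set and the \emph{reservoir}
$X = P_i$ is an infinite set, such that $F < X$ and
\begin{equation}\label{eq:cond}
F \cup E \text{ is transitive for every finite transitive } E \subseteq X.
\end{equation}
In particular, $F$ is transitive. We write $(F,X)$ for $\tuple{F,i}$, with the understanding that
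$X$ is given by a code. A condition $(H,Y)$ \emph{extends} $(F,X)$ if
$F \subseteq H \subseteq F \cup X$ and $Y \subseteq X$. The symbol $\leq$ always denotes the order
of the integers, even between conditions.

\begin{lemma}\label{lem:ext}
Let $(F,X)$ be a condition, let $E \subseteq X$ be finite and transitive, and let $Y \subseteq X$
be an infinite coded set with $E < Y$. If $E \to Y$ or $Y \to E$, then $(F \cup E, Y)$ is a
condition extending $(F,X)$.
\end{lemma}
\begin{proof}
Let $E' \subseteq Y$ be finite and transitive. Then $E \cup E' \subseteq X$ consists of two linear
orders placed one after the other, so it is transitive. By~\eqref{eq:cond}, so is
$F \cup E \cup E'$.
\end{proof}

\subsection{Deciding the jump}

A set $A$ is \emph{$(F,e)$-avoiding} if $J^{Z \oplus (F \cup E)}(e)\diverges$ for every finite
transitive $E \subseteq A$. A condition $(F,X)$ \emph{decides} $e$ if either
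$J^{Z \oplus F}(e)\halts$ or $X$ is $(F,e)$-avoiding. Both alternatives persist when the reservoir
shrinks.

\begin{lemma}\label{lem:step}
There is a function $g \in \Fcal$ such that, for every condition $c$ and every $e$, some condition
$d \leq g(c,e)$ extends $c$, decides $e$, and has its reservoir included in $S_e$ or in
$\overline{S_e}$.
\end{lemma}
\begin{proof}
We describe two $Z \oplus P$-computable procedures. On input $c = (F,X)$ and $e$, each of them
either diverges, or halts and returns a finite list of integers. We show that if $c$ is a
condition, then one of them returns a list containing an extension of $c$ which decides $e$.

Let $\Ccal$ be the class of all $A_0 \oplus A_1$ such that $A_0$ and $A_1$ partition $X$ and are
both $(F,e)$-avoiding. This is a $\Pi^{0,Z \oplus X}_1$ class, with an index computable from $F$
and $e$.

\smallskip
\emph{First procedure}. Apply Lemma~\ref{lem:code}(a) to $\Ccal$ to get a code of a set
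$A_0 \oplus A_1$. Using Lemma~\ref{lem:code}(b), return $(F,A_0)$ and $(F,A_1)$.

If $\Ccal \neq \emptyset$, then $A_0 \oplus A_1 \in \Ccal$. Some $A_j$ is infinite, and $(F,A_j)$
is an extension of $c$ deciding $e$.

\smallskip
\emph{Second procedure}. Search for a finite initial segment $D$ of $X$ which has no partition
into two $(F,e)$-avoiding sets. This is a $\Sigma^{0,Z}_1$ property of $D$, $F$ and $e$. If such a
$D$ is found, let
\[
Y_A = \{ y \in X \setminus D : A \to \{y\} \to D \setminus A \} \qquad \text{for } A \subseteq D.
\]
Using Lemma~\ref{lem:code}(b), return the pairs $(F \cup E, Y_A)$ for all $E, A \subseteq D$.

If $\Ccal = \emptyset$, then the search succeeds by compactness. The finitely many sets $Y_A$
partition $X \setminus D$, so some $Y_A$ is infinite. By the choice of $D$, either $A$ or
$D \setminus A$ has a transitive subset $E$ with $J^{Z \oplus (F \cup E)}(e)\halts$. We have
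$E \to Y_A$ in the first case and $Y_A \to E$ in the second. By Lemma~\ref{lem:ext},
$(F \cup E, Y_A)$ is an extension of $c$, and it decides $e$.

\smallskip
Now modify both procedures by replacing each entry $(H,Y)$ with the two entries $(H, Y \cap S_e)$
and $(H, Y \setminus S_e)$, again using Lemma~\ref{lem:code}(b). If $Y$ is infinite, so is one of
the new reservoirs. Hence one of the lists contains an extension $d$ of $c$ which decides $e$ and
whose reservoir is included in $S_e$ or in $\overline{S_e}$. For each procedure, the largest entry
of the list is a partial $Z \oplus P$-computable function of $(c,e)$. Since $Z \oplus P$ is tame,
both functions have bounds in $\Fcal$. Let $g$ be the sum of these bounds.
\end{proof}

\subsection{Construction}\label{subsect:construction}

Let $c_0 = \tuple{\emptyset, 0}$, which is a condition with reservoir $\omega$. Let $c_{e+1}$ be
an extension of $c_e$ given by Lemma~\ref{lem:step} for $c_e$ and $e$. Write $c_e = (F_e, X_e)$
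and let $G = \bigcup_e F_e$. Each $F_e$ is an initial segment of $G$, and
$G \setminus F_e \subseteq X_e$. Thus $G$ is transitive, and one of $G \cap S_e$ and
$G \setminus S_e$ is finite for each $e$.

\emph{The set $G$ is infinite}. Given $n$, choose $e$ such that, for finite sets $H$,
$J^{Z \oplus H}(e)\halts$ if and only if $H$ has an element above $n$. Since singletons are
transitive, the infinite set $X_{e+1}$ is not $(F_{e+1},e)$-avoiding. As $c_{e+1}$ decides $e$,
the set $F_{e+1}$ has an element above $n$.

\emph{The set $Z \oplus G$ is tame}. Define $h \in \Fcal$ by the primitive recursion
\[
h(0) = c_0, \qquad h(e+1) = g(h(e), e).
\]
Since $g$ is nondecreasing, $c_e \leq h(e)$ for all $e$. The partial $Z$-computable function
$(\tuple{F,i}, e) \mapsto J^{Z \oplus F}(e)$ has a bound $u \in \Fcal$. Suppose that
$J^{Z \oplus G}(e)\halts$. A long enough initial segment of $G$ then shows that $X_{e+1}$ is not
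$(F_{e+1},e)$-avoiding. As $c_{e+1}$ decides $e$, we have $J^{Z \oplus F_{e+1}}(e)\halts$, and so
\[
J^{Z \oplus G}(e) = J^{Z \oplus F_{e+1}}(e) \leq u(c_{e+1}, e) \leq u(h(e+1), e).
\]
The last expression defines a member of $\Fcal$, so $Z \oplus G$ is tame by Lemma~\ref{lem:jump}.
Theorem~\ref{thm:em} is proved. \qed

\section{Separating the three principles from $\amt$}\label{sect:sep}

\subsection{Atomic models escape domination}

It is known that for each $\Delta^0_2$ function $f$, there is a complete decidable atomic theory
all of whose atomic models compute a total function not dominated by $f$~\cite{Conidis,HSS}. This
fact is quoted in~\cite{Patey}, and a reader who accepts it may skip to
Section~\ref{subsect:sep}. We only need a partial function, and for this there is a short direct
proof. It uses the standard coding of trees by theories, as in~\cite{CHKS}.

\begin{lemma}\label{lem:amt}
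For every $\Delta^0_2$ function $f$, there is a complete decidable atomic theory all of whose
atomic models compute a partial function not dominated by $f$.
\end{lemma}
\begin{proof}
Let $(f_s)$ be a computable approximation of $f$. Let $W$ be the least set of binary strings which
contains every $0^n1$, and contains $\sigma 0^k 1$ whenever $\sigma \in W$ and
$k \leq \max_s f_s(\sigma)$. The set $W$ is c.e.; let $W_k$ be the part enumerated by stage $k$.
Let $T$ be the set of binary strings $\tau$ such that $\sigma \in W_k$ whenever $\sigma$ ends
with $1$ and $\sigma 0^k 1 \preceq \tau$. This is a computable tree which contains every $0^n1$
and is closed under appending $0$. For $\sigma \in T$ ending with $1$, there are two cases.
\begin{itemize}
\item[(i)] If $\sigma \notin W$, then $\sigma 0^\omega$ is the only path of $T$ through $\sigma$.
\item[(ii)] If $\sigma \in W$, then $\sigma 0^k 1 \in T \setminus W$ for all large $k$. So
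$\sigma 0^\omega$ is not isolated, and by (i) it is a limit of isolated paths.
\end{itemize}
It follows that every node of $T$ lies on an isolated path.

Take unary predicates $V_0, V_1, \dots$, and let $\theta_\tau(x)$ say that, for $i < |\tau|$,
$V_i(x)$ holds exactly when $\tau(i) = 1$. Consider the theory saying that $\theta_\tau$ has
infinitely many solutions if $\tau \in T$, and none otherwise. It is consistent since $T$ has no
dead ends, and it eliminates quantifiers, so it is complete and decidable. Its $1$-types are the
paths of $T$, the principal ones being the isolated paths. The type of a tuple is determined by
the $1$-types of its entries and the equalities between them. Hence the theory is atomic.

Let $\Acal$ be an atomic model. The type of the first element of $\Acal$ satisfying
$\theta_{0^n1}$ is an isolated path $Q_n \succ 0^n1$, computable from $\Acal$ uniformly in $n$.
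For $\sigma \succeq 0^n1$, let $\psi(\sigma)$ be the number $k$ such that
$\sigma 0^k 1 \prec Q_n$, if there is one. The function $\psi$ is partial $\Acal$-computable. Fix
$n$. By (ii), the isolated path $Q_n$ has a longest initial segment $\sigma \succeq 0^n1$ in $W$,
and $Q_n \neq \sigma 0^\omega$. So $k = \psi(\sigma)$ is defined and $\sigma 0^k 1 \notin W$, which
gives $\psi(\sigma) > f(\sigma)$. Different values of $n$ give different strings $\sigma$, so $f$
does not dominate $\psi$.
\end{proof}

\subsection{The separation}\label{subsect:sep}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be tame. By Theorems~\ref{thm:wkl} and~\ref{thm:em}, every $Z$-computable instance of
$\wkl$, $\emo$ or $\coh$ has a solution $G$ such that $Z \oplus G$ is tame. For $\emo$, we first
transfer the tournament to $\omega$ along the increasing enumeration of its domain. For $\coh$, we
take for $R$ the usual order.

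Starting from the tame set $Z_0 = \emptyset$ and dovetailing, we obtain tame sets
$Z_0 \leq_T Z_1 \leq_T \cdots$ such that every instance of one of the three principles computable
from some $Z_m$ has a solution computable from some $Z_n$. Then
$\Mcal = \{ X : (\exists n)\ X \leq_T Z_n \}$ is an $\omega$-model of
$\rca + \coh + \emo + \wkl$. All its members are tame, so the function $f$ of Lemma~\ref{lem:dom}
dominates every partial function they compute.

The theory which Lemma~\ref{lem:amt} associates with $f$ is computable, so it belongs to $\Mcal$,
and none of its atomic models does. Being a complete atomic theory and being the elementary diagram
of an atomic model of it are arithmetical properties, so they keep their meaning in $\Mcal$. Hence
$\Mcal \not\models \amt$.
\end{proof}

\subsection{Beyond the three principles}

We end with two remarks on the scope of the method. First, if $X$ is tame, then the running time
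of $J^X$ has a $\Delta^0_2$ bound, so $X' \leq_T X \oplus \emptyset'$. Thus $\Mcal$ consists of
generalized low sets.

Second, the argument of Section~\ref{subsect:construction} applies to Cohen forcing. Let
$\sigma_{e+1}$ be the first proper extension $\tau$ of $\sigma_e$ found with
$J^{Z \oplus \tau}(e)\halts$, or $\sigma_e 0$ if there is none. Both candidates are partial
$Z$-computable functions of $(\sigma_e, e)$, so over a tame set $Z$ we obtain a $1$-generic set
$G$ with $Z \oplus G$ tame. The existence of $1$-generic sets is equivalent to the finite
intersection principle~\cite{CDI}, which can therefore be added to the principles satisfied in
Theorem~\ref{thm:main}. For the same reason, preservation of tameness alone cannot answer the
question, raised in~\cite{Patey}, of whether $\coh$ implies that principle.

\end{document}
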